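\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
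\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\DeclareMathOperator{\En}{Ent}

\title{The dimension of the set of numbers with exactly $k$ expansions in a non-integer base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a base $q\in(1,2)$ and $k\in\N$, let $\U_q^k$ be the set of numbers with exactly $k$ expansions in base $q$ over the alphabet $\{0,1\}$. For $k=1$ its Hausdorff dimension is given by an entropy formula of Komornik, Kong and Li. For $k\geq2$ there is an almost everywhere upper bound due to Baker and Zou, but positive values of the dimension have been determined only in special bases. We prove that
\[
\dim_H\U_q^k=k\dim_H\U_q^1-(k-1)
\]
for almost every $q$ close to $2$, simultaneously for all $k$ up to a constant multiple of $1/\big((2-q)|\log(2-q)|\big)$. Apart from the logarithm, this range of $k$ has the largest possible order. Both inequalities rest on a rigidity theorem for linear relations between expansions, which we derive from Hochman's inverse theorem and a count of additive quadruples.

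\bigskip
{\it AMS 2020 subject classification}: 11A63 (primary), 28A80, 37A35, 37B10 (secondary)

\bigskip
{\it Key words and phrases}: Beta-expansion, multiple expansions, univoque set, Hausdorff dimension, entropy plateau, intersection of Cantor sets.
\end{abstract}

\section{Introduction}

A real number can have many expansions in a non-integer base, and much of the theory of these expansions concerns the numbers that have few. Fix $q\in(1,2)$. A sequence $(x_i)\in\Omega:=\{0,1\}^\N$ is a {\em $q$-expansion} of $x$ if
\[
x=\pi_q((x_i)):=\sum_{i=1}^\f x_iq^{-i},
\]
and the numbers possessing one form the interval $I_q:=[0,1/(q-1)]$. The notion goes back to R\'enyi \cite{Renyi}. Almost every point of $I_q$ has a continuum of expansions \cite{Sidorov03}, but Erd\H{o}s, Horv\'ath and Jo\'o \cite{EHJ} and Erd\H{o}s and Jo\'o \cite{EJ} discovered that every finite number of expansions occurs in suitable bases. This raises the question of the size of the sets
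\[
\U_q^k:=\{x\in I_q: x\text{ has exactly $k$ different $q$-expansions}\},\qquad k\in\N.
\]

For the univoque set $\U_q:=\U_q^1$ the answer is known. Glendinning and Sidorov \cite{GS} found the base at which its dimension becomes positive. Let $\us_q:=\pi_q^{-1}(\U_q)$. For $X\subset\Omega$, write $B_n(X)$ for the set of prefixes of length $n$ of members of $X$, and put $h(X):=\lim_n n^{-1}\log\#B_n(X)$. Komornik, Kong and Li \cite{KKL} (see also \cite{AK}) proved that
\[
\dim_H\U_q=\frac{H(q)}{\log q},\qquad\text{where}\quad H(q):=h(\us_q),
\]
and that $H$ is a devil's staircase. The maximal intervals on which $H$ is positive and constant, called {\em entropy plateaus}, were determined by Alcaraz Barrera, Baker and Kong \cite{ABK}. Allaart \cite{Allaart} gave an algebraic description of them.

Far less is known for $k\geq2$. Sidorov \cite{Sidorov09} began the systematic study of these sets; see \cite{BS,KK} for the small bases in which they are nonempty. He showed that $\dim_H\U_q^k\to1$ as $q\to2$, and that $\dim_H\U_q^k=\dim_H\U_q$ for all $k$ when $q$ is the tribonacci number. He also remarked that in a typical base one should expect the dimension to drop with $k$. Zou, Lu and Komornik \cite{ZLK} found infinitely many bases with no drop. Baker and Zou \cite{BZ} then proved that for almost every $q$,
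\begin{equation}\label{eq:BZ}
\dim_H\U_q^k\leq\max\{0,\,2\dim_H\U_q-1\}\qquad\text{for all }k\geq2.
\end{equation}
In the other direction, Baker and Bender \cite{BB} gave explicit intervals of bases on which $\dim_H\U_q^k>0$. To our knowledge, there is no $k\geq 2$ for which a nonzero value of $\dim_H\U_q^k$ has been determined on a set of bases of positive measure. Our main result does this for every $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for Lebesgue almost every $q\in(1,2)$ we have
\begin{equation}\label{eq:main}
\dim_H\U_q^k=k\dim_H\U_q-(k-1)=\frac{kH(q)}{\log q}-(k-1)
\end{equation}
for every $k\in\N$ satisfying $k(2-q)\log\frac{2}{2-q}\leq c$.
\end{theorem}

So near $2$ each additional expansion costs exactly $1-\dim_H\U_q$ in dimension. The bound \eqref{eq:BZ} is attained there for $k=2$, and is not attained for $k\geq3$. The upper bound in \eqref{eq:main} holds in a larger, explicit range.

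\begin{theorem}\label{thm:upper}
For Lebesgue almost every $q\in(1.9,2)$ and every $k\geq2$,
\[
\dim_H\U_q^k\leq\max\{0.9,\ k\dim_H\U_q-(k-1)\}.
\]
\end{theorem}

\begin{example}
Let $q_n\in(1,2)$ be the root of $x^n=x^{n-1}+\dots+x+1$, so that $2-q_n\asymp2^{-n}$. For $n\geq3$ it is the left endpoint of a plateau on which $H=\log q_{n-1}$. For almost every $q$ in this plateau,
\[
\dim_H\U_q^k=k\,\frac{\log q_{n-1}}{\log q}-(k-1)
\]
for all $k$ up to a constant times $2^n/n$. The right side is negative once $k$ exceeds a constant times $2^n$. Hence the range of $k$ in Theorem \ref{thm:main} is optimal up to the logarithm. Exceptional bases must also be allowed. In base $q_n$ the words $10^n$ and $01^n$ have the same value, and it follows easily that $\dim_H\U_{q_n}^2=\dim_H\U_{q_n}$.
\end{example}

The set $\U_q^k$ is built from scaled intersections of $k$ translates of $\U_q$, and \eqref{eq:main} says that their codimensions add. There are two obstacles to proving this. First, all the translates have the same contraction ratio. In integer bases this generally prevents codimensions from adding, even for two randomly chosen translates; see Hawkes \cite{Hawkes} and Kenyon and Peres \cite{KP}. Second, our $k-1$ translation parameters are all functions of the single variable $q$, while the transversality method behind \eqref{eq:BZ} controls only one equation.

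The paper is organized as follows. Section \ref{sec:typical} collects the properties of almost every base that we need. In Section \ref{sec:entropy} we prove a rigidity theorem. Roughly, it says that the only linear relations that can bind expansions of nearly full entropy are those that identify two coordinates. Transversality excludes such relations, and this gives Theorem \ref{thm:upper} in Section \ref{sec:upper}. In Section \ref{sec:moves} we construct points in intersections of translates of $\U_q$ by a procedure that is stable under perturbation. In Section \ref{sec:lower} we show that the procedure reaches the predicted dimension, first for almost all and then for all admissible translations, and we deduce Theorem \ref{thm:main}.

\section{Typical bases}\label{sec:typical}

From now on $1.9<q<2$, $\la:=1/q$ and $d=d(q):=\dim_H\U_q$. Then $0<d<1$ by \cite{GS}. For a word $v$ of length $n$ put $\pi_q(v):=\pi_q(v0^\f)$ and $f_v(x):=\pi_q(v)+\la^nx$. Thus $x$ has an expansion beginning with $v$ if and only if $x\in f_v(I_q)$. We write $\si$ for the shift and $B(x,r)$ for a closed ball.

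Let $\alpha(q)$ be the quasi-greedy $q$-expansion of $1$, and let $\overline{\alpha(q)}$ be obtained from it by exchanging the digits $0$ and $1$. Let $\vs_q$ be the subshift of sequences all of whose shifts lie weakly between $\overline{\alpha(q)}$ and $\alpha(q)$ in the lexicographic order. The following facts come from \cite{KKL,AK,ABK} and the lexicographic description of $\us_q$; see also \cite[Sections 3 and 4]{Allaart}.

\begin{lemma}\label{lem:plateau}
Almost every $q\in(1.9,2)$ lies in the interior of an entropy plateau $[p_L,p_R]$. For such $q$:
\begin{enumerate}[(i)]
\item $h(\vs_{p_L})=h(\vs_{p_R})=H(q)$;
\item $\vs_{p_L}$ is a transitive subshift of finite type, and $(01)^\f\in\vs_{p_L}\subset\us_q$;
\item every sequence in $\us_q$ other than $0^\f$ and $1^\f$ has a tail in $\vs_{p_R}$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:typical}
A base $q\in(1.9,2)$ is {\em typical} if it lies in the interior of an entropy plateau and has the following two properties.
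\begin{enumerate}
\item[(S)] There is $R_0$ such that, for all large $n$, we have $|P(\la)|\geq\la^{R_0n}$ for each nonzero polynomial $P$ of degree at most $n$ with coefficients in $\{0,\pm1,\pm2\}$.
\item[(F)] For every $n\in\N$, every nonatomic self-similar measure $\mu$ on $\R$ whose contraction ratios all equal $\la^n$ satisfies $|\hat\mu(\zeta)|=O(|\zeta|^{-\tau})$ for some $\tau>0$.
\end{enumerate}
\end{definition}

\begin{lemma}
Almost every $q\in(1.9,2)$ is typical.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Kahane theorem, in the form given in \cite[Proposition 2.3]{Shmerkin}, power decay holds for all contraction ratios outside a set of dimension zero that does not depend on the translations or weights. This gives (F).

For (S), write $P(x)=x^jg(x)$ with $|g(0)|\geq1$. Since $|g(z)|\leq2/(1-|z|)$, Jensen's formula bounds the number of zeros $z_i$ of $g$ in $|z|\leq3/4$ by an absolute constant $m$. Dividing out these zeros and using Harnack's inequality, we see that $|g(x)|$ is at least a constant times $\prod|x-z_i|$ on $[0.5,0.6]$. So $|P|<\eta$ on a subset of this interval of measure $O((2^n\eta)^{1/m})$. There are at most $5^{n+1}$ polynomials, and the Borel--Cantelli lemma gives (S) for large $R_0$.
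\end{proof}

We also need transversality. By \cite{PSol} there is $\delta>0$ such that $g(x)<\delta$ implies $g'(x)<-\delta$ whenever $0\leq x\leq2^{-2/3}$ and $g(x)=1+\sum_{i\geq1}b_ix^i$ with $b_i\in\{0,\pm1\}$. This has the following immediate consequence.

\begin{lemma}\label{lem:transversal}
Let $w\neq w'$ be words of equal length. There is $C$ such that if $a,b\in\Omega$ and the function $g(\la)=\pi_{1/\la}(wa)-\pi_{1/\la}(w'b)$ vanishes at $\la_0\in[0.5,0.6]$, then $|\la-\la_0|\leq C|g(\la)|$ on $[0.5,0.6]$. In particular, the zero is unique and simple.
\end{lemma}

\section{Entropy and linear relations between expansions}\label{sec:entropy}

In this section $q$ and $k$ are fixed, and $\En$ denotes Shannon entropy with logarithms to base $q$. For a bounded random vector $A$, let $[A]_n$ be the dyadic cube of side $2^{-\lceil n\log_2q\rceil}\asymp\la^n$ containing $A$. We use without comment that translating $A$, or perturbing it by $O(\la^n)$, changes entropies involving $[A]_n$ by $O(1)$. Telescoping gives
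\begin{equation}\label{eq:multiscale}
\En([A]_n\mid[A]_m)=\frac1l\sum_{m\leq i<n}\En([A]_{i+l}\mid[A]_i)+O(l).
\end{equation}
For a linear subspace $V$, let $P_V$ be the orthogonal projection {\em with kernel} $V$.

\begin{definition}
A {\em process} is a random $k$-tuple $c=(c^1,\dots,c^k)\in\Omega^k$ whose law is invariant and ergodic under $\si^L$ for some $L\in\N$. We write $c_j\in\{0,1\}^k$ for its $j$th column and $c|_n:=c_1\dots c_n$. Put $Z:=\pi_q(c)$ and $Z_n:=\pi_q(c|_n)$, which are random vectors in $\R^k$. For a subspace $V\subset\R^k$ define
\begin{gather*}
e(c):=\lim_{n}\frac{\En(c|_n)}n,\qquad
\gamma(V):=\lim_{n}\frac{\En(c|_n\mid[P_VZ_n]_n)}n,\\
\beta(V):=\lim_n\frac{\En([P_VZ]_n)}n=e(c)-\gamma(V).
\end{gather*}
\end{definition}

The limit $\gamma(V)$ exists because its numerator is subadditive up to $O(1)$ along multiples of $L$. Indeed, $c|_n$ and $[P_VZ]_{n+m}$ determine $P_V\pi_q(\si^nc)$ to within $O(\la^m)$. One may think of $\beta(V)$ as the dimension of a projection, and of $\gamma(V)$ as the dimension of its fibers. Clearly
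\begin{equation}\label{eq:saturation}
\beta(V)\leq\beta(V')+\dim V'-\dim V\qquad\text{if }V\subset V'.
\end{equation}

We use Hochman's inverse theorem. In its statement, $H_m(\mu)$ is $1/m$ times the base $2$ entropy of $\mu$ with respect to the dyadic cubes of side $2^{-m}$. A {\em level $i$ component} of $\mu$ is obtained by choosing a dyadic cube of side $2^{-i}$ according to $\mu$, conditioning on it, and rescaling it to the unit cube.

\begin{theorem}[{\cite[Theorem 2.8]{Hochman}}]\label{thm:Hochman}
Fix a bounded set in a Euclidean space, $\eta>0$ and a large integer $l$. There is $\delta>0$ such that the following holds for all large $m$. If $\mu,\nu$ are probability measures on this set and $H_m(\mu*\nu)<H_m(\mu)+\delta$, then there are subspaces $V_0,\dots,V_m$ with this property. Choose $i\in\{0,\dots,m\}$ uniformly, and then level $i$ components $\mu'$ of $\mu$ and $\nu'$ of $\nu$. With probability greater than $1-\eta$,
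\[
H_l(\mu')\geq H_l(P_{V_i}\mu')+\dim V_i-\eta,
\]
and $\nu'$ gives mass at least $1-\eta$ to the $\eta$-neighborhood of a translate of $V_i$.
\end{theorem}

\begin{corollary}\label{cor:inverse}
For each $s>0$ there is $s'>0$ such that, for every $\eta>0$ and every sufficiently large $l$, some $\delta>0$ has the following property for all large $m$. Let $A,B$ be independent random vectors in a fixed bounded subset of a subspace of $\R^k$, with
\[
\En([A]_m)\geq sm,\qquad\En([A+B]_m)\leq\En([B]_m)+\delta m.
\]
Then for at least $s'm$ integers $0\leq i<m$ there is a subspace $V_i\neq\{0\}$ with
\begin{equation}\label{eq:saturated-level}
\En([B]_{i+l}\mid[B]_i)\geq\En([P_{V_i}B]_{i+l}\mid[B]_i)+(\dim V_i-\eta)l.
\end{equation}
\end{corollary}

\begin{proof}
Passing between dyadic levels and our levels changes each entropy by $O(1)$, so we may work with dyadic levels. Apply Theorem \ref{thm:Hochman} to the laws $\mu$ of $B$ and $\nu$ of $A$, with a parameter $\eta_0$ that is small in terms of $s$ and $\eta$. For all but a proportion $\sqrt{\eta_0}$ of the levels, its conclusion has conditional probability at least $1-\sqrt{\eta_0}$. At these levels, averaging over components gives \eqref{eq:saturated-level}. If $V_i=\{0\}$ at such a level and $l_0=\lfloor\log_2(1/\eta_0)\rfloor$, then the mean of $H_{l_0}(\nu')$ tends to $0$ with $\eta_0$. By \eqref{eq:multiscale} and the assumption on $A$, this happens for a proportion at most $1-s/(2k)$ of the levels.
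\end{proof}

The next result extends a theorem of \cite{Hochman} on self-similar measures to ergodic processes. On the line such an extension is due to Jordan and Rapaport \cite{JR}, and our proof follows the strategy of these two papers.

\begin{proposition}\label{prop:fine}
Let $c$ be a process, and let $W\subset\R^k$ be a subspace such that \eqref{eq:saturation} is strict for $V=W$ and all $V'\supsetneq W$. Then for every integer $R>1$,
\[
\En([P_WZ_n]_{Rn}\mid[P_WZ_n]_n)=o(n).
\]
\end{proposition}

\begin{proof}
We may assume $W\neq\R^k$. After replacing $c$ by $\si^jc$, with $j$ uniform in $\{0,\dots,L-1\}$, we may also assume $L=1$. Extend $c$ to a two-sided stationary sequence $\omega$, and let $\cF_i$ be generated by the columns $c_j$, $j\leq i$. Put $Y:=P_WZ$, $Y_n:=P_WZ_n$ and $\beta:=\beta(W)$. Let $\theta_\omega$ be the conditional law of $Y$ given $\cF_0$, and let $\En_\omega$ denote entropy computed under this law. For $V\subset W^\perp$ define the random variable $h_l(V):=\En_\omega([P_VY]_l)$.

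The mutual information of $\cF_0$ and $c|_l$ is $\En(c|_l)-le(c)=o(l)$. Therefore $\E h_l(V)/l\to\beta(W+V)$. Moreover, conditioning further on $\cF_i$ gives, for any subspaces $U,V\subset W^\perp$,
\begin{equation}\label{eq:condition}
\En_\omega([P_VY]_{i+l}\mid[P_UY]_i)\geq\E\big[h_l(V)\circ\si^i\mid\cF_0\big]-O(1).
\end{equation}

\medskip
{\em Step 1. There is $\kappa\in(0,1)$ such that, for each $\eta>0$, the event $G_l$ on which
\[
h_l(\{0\})\geq(\beta-\eta)l\quad\text{and}\quad h_l(V)\geq(\beta-\dim V+\kappa)l\quad\text{for all }V\neq\{0\}
\]
has probability tending to $1$ as $l\to\f$.}

Fix $V_0$ and a large $l_0$. If $\|P_V-P_{V_0}\|\leq\la^{l_0}$, then $h_{l_0}(V)=h_{l_0}(V_0)+O(1)$. For all such $V$, \eqref{eq:multiscale} and \eqref{eq:condition} give
\[
\frac{h_l(V)}l\geq\frac1{l\,l_0}\sum_{i<l}\E\big[h_{l_0}(V_0)\circ\si^i\mid\cF_0\big]-O\Big(\frac1{l_0}+\frac{l_0}l\Big).
\]
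By the $L^1$ ergodic theorem, the first term on the right converges in probability to $\E h_{l_0}(V_0)/l_0$, which is close to $\beta(W+V_0)$. Taking $V_0=\{0\}$ gives the first inequality. For $V_0\neq\{0\}$ we have $\beta(W+V_0)>\beta-\dim V_0$ by hypothesis. The second inequality follows by compactness of the set of nonzero subspaces.

\medskip
{\em Step 2. For each $s>0$ there is $\delta'>0$ such that, with probability tending to $1$ as $m\to\f$, the following holds. If $B$ has law $\theta_\omega$, and $A$ is independent of $B$, lies in a fixed bounded subset of $W^\perp$ and has $\En([A]_m)\geq sm$, then $\En([A+B]_m)\geq(\beta+\delta')m$.}

Take $s'$ from Corollary \ref{cor:inverse}, put $\eta:=\kappa s'/10$, fix a large $l$, and take $\delta$ from the same corollary. If $\En([A+B]_m)>\En([B]_m)+\delta m$, we are done by Step 1. Otherwise \eqref{eq:saturated-level} holds at $s'm$ levels. Let $p_i$ be the conditional probability, given $\cF_0$, that $\si^i\omega\notin G_l$. By \eqref{eq:condition},
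\[
\En([B]_{i+l}\mid[B]_i)\geq(\beta-\eta-kp_i)l-O(1)
\]
for every $i$. At the levels satisfying \eqref{eq:saturated-level}, the same bound holds with $\beta+\kappa$ in place of $\beta$. The average of $p_0,\dots,p_{m-1}$ converges in probability to $1-\mathbb P(G_l)$, which is as small as we wish. So \eqref{eq:multiscale} gives $\En([B]_m)\geq(\beta+\kappa s'/2)m$. This suffices, since $\En([A+B]_m)\geq\En([B]_m)-O(1)$.

\medskip
{\em Step 3.} Suppose that $\En([Y_n]_{Rn}\mid[Y_n]_n)\geq3sRn$ for some $s>0$ and infinitely many $n$. Fix a large $m$, and let $n$ be much larger. For $n\leq i<Rn$ let $\cG_i$ be generated by $[Y_n]_i$ and $c_{n+1},\dots,c_i$. Given $\cG_i$, the vector $q^iY$ is a translate of $A_i+B_i$, where $A_i$ is $q^iY_n$ translated into a fixed bounded set, and $B_i:=Y\circ\si^i$. Hence
\begin{equation}\label{eq:local}
\En([Y]_{i+m}\mid[Y]_i)\geq\En([A_i+B_i]_m\mid\cG_i)-O(1).
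\end{equation}
The mutual information of $c|_n$ and $c_{n+1}\dots c_{Rn}$ is $o(n)$. Applying \eqref{eq:multiscale} to $Y_n$ conditionally on the latter word, we find that the average over $i$ of $\En([A_i]_m\mid\cG_i)$ is at least $2sm$. So, on average over $i$, the conditional law of $[A_i]_m$ has entropy at least $sm$ with probability at least $s/(2k)$.

The columns $c_{i+1},\dots,c_{i+m}$ determine $B_i$ to within $O(\la^m)$. By martingale convergence, when $i-n$ is large their conditional law given $c|_i$ is close in mean to their conditional law given $c_{n+1}\dots c_i$. At a further cost of $O(1)$ in \eqref{eq:local}, we may therefore take $B_i$ to be conditionally independent of $A_i$, with its law given $c_{n+1}\dots c_i$. That law is an average of the measures $\theta_{\si^i\omega}$. By concavity of entropy and Steps 1 and 2, the average over $i$ of the left side of \eqref{eq:local} is then at least $(\beta+\delta's/(4k))m$. In view of \eqref{eq:multiscale}, this contradicts $\En([Y]_{Rn}\mid[Y]_n)=\beta(R-1)n+o(n)$.
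\end{proof}

We now use the fact that the digits are $0$ and $1$. For $g\in\{0,\pm1\}^n$, let $t(g)$ be the number of pairs $u,u'\in\{0,1\}^n$ with $u-u'=g$ digit by digit. Then
\begin{equation}\label{eq:energy}
\sum_gt(g)^2=(2^2+1+1)^n=6^n,\qquad\text{and}\qquad\log_q6<2.8.
\end{equation}
Let $\one:=(1,\dots,1)\in\R^k$ and $\Delta:=\R\one$. For a partition $\cP$ of $\{1,\dots,k\}$, write $i\sim j$ if $i,j$ lie in the same class, and put
\[
W_\cP:=\{y\in\R^k:y_i=y_j\text{ whenever }i\sim j\}.
\]

\begin{theorem}\label{thm:rigidity}
Let $q$ be typical, and let $c$ be a process with values in $X^k$, where $h(X)\leq\log q$. Let $\Pi\supset\Delta$ be a subspace with $\gamma(\Pi)>\dim\Pi-0.1$. Then there is a partition $\cP$, with $r$ classes say, such that $W:=W_\cP$ contains $\Pi$ and
\begin{enumerate}[(i)]
\item $\beta(\Pi)=\beta(W)+r-\dim\Pi$;
\item $\En\big((c^i-c^j)|_n\mid[P_WZ_n]_n\big)=o(n)$ whenever $i\sim j$.
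\end{enumerate}
\end{theorem}

\begin{proof}
Among the subspaces $W\supset\Pi$ with $\beta(\Pi)=\beta(W)+\dim W-\dim\Pi$, choose one of maximal dimension $r$. Then Proposition \ref{prop:fine} applies to $W$, and
\begin{equation}\label{eq:gammaW}
\gamma(W)=\gamma(\Pi)+r-\dim\Pi>r-0.1.
\end{equation}
Fix an integer $R>R_0+1$, with $R_0$ as in (S). The proposition gives $\En(c|_n\mid[P_WZ_n]_{Rn})=\gamma(W)n+o(n)$. So there is a set $E\subset B_n(X)^k$ of at least $q^{\gamma(W)n-o(n)}$ tuples on which $P_W\pi_q$ is constant up to $O(\la^{Rn})$.

Renumber the coordinates so that $y_1,\dots,y_r$ are coordinates on $W$. For $j>r$ we have $y_j=\sum_{i\leq r}p_{ji}y_i$ on $W$. Hence, for $(v^1,\dots,v^k)\in E$,
\begin{equation}\label{eq:relation}
\pi_q(v^j)=\sum_{i\leq r}p_{ji}\pi_q(v^i)+\text{const}+O(\la^{Rn}).
\end{equation}
By (S), a member of $E$ is determined by $v^1,\dots,v^r$ when $n$ is large.

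Suppose that for some $j$ two of the coefficients, say $p_{j1}$ and $p_{j2}$, are nonzero. We have $\#B_n(X)\leq q^{n+o(n)}$. So by \eqref{eq:gammaW} we can fix $v^3,\dots,v^r$ and retain at least $q^{1.9n}$ members of $E$. By Cauchy--Schwarz, at least $q^{2.8n-o(n)}$ ordered pairs $(u,v)$ of these satisfy $u^j=v^j$. For such a pair put $g:=u^1-v^1$ and $g':=v^2-u^2$. Then \eqref{eq:relation} gives
\[
p_{j1}\pi_q(g)=p_{j2}\pi_q(g')+O(\la^{Rn}).
\]
By (S), each of $g$ and $g'$ determines the other. The number of pairs is thus at most $\sum_gt(g)t(g')\leq\sum_gt(g)^2=6^n$, which contradicts \eqref{eq:energy}.

So for each $j$ at most one $p_{ji}$ is nonzero. Since $\one\in W$, exactly one is, and it equals $1$. This means that $W=W_\cP$ for some $\cP$, and (i) holds by the choice of $W$. If $i\sim j$, then $[P_WZ_n]_{Rn}$ determines $(c^i-c^j)|_n$ by (S). So (ii) follows from Proposition \ref{prop:fine}.
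\end{proof}

\begin{corollary}\label{cor:product}
Let $q$ be typical. Let $c^1,\dots,c^k$ be independent, each a concatenation of independent blocks chosen uniformly from a set of $q^{d'\ell}$ words of length $\ell$. If $0.95\leq d'\leq1$ and $k(1-d')<0.1$, then $\beta(\Delta)=k-1$.
\end{corollary}

\begin{proof}
We have $\gamma(\Delta)\geq kd'-(k-1)>0.9$, so Theorem \ref{thm:rigidity} applies with $\Pi=\Delta$. It suffices to show that $r=k$. Suppose that $i\sim j$ with $i\neq j$. Let $n$ be a multiple of $\ell$ and put $g:=(c^i-c^j)|_n$. By Jensen's inequality and \eqref{eq:energy},
\[
\En(c^i|_n\mid g)\leq\log_q\E\,t(g)\leq n(\log_q6-2d')\leq0.9n.
\]
The tuple $c|_n$ is determined by one word from each class together with the differences within classes. So (ii) gives $\gamma(W)\leq(r-1)+0.9$, contradicting \eqref{eq:gammaW}.
\end{proof}

\section{The upper bound}\label{sec:upper}

When the point $x$ and the base $q$ vary together, the tails of $k$ expansions of $x$ move approximately along a plane in $\R^k$. We first bound the number of words near such a plane. Passing from a large slice to an invariant measure is an idea of Furstenberg \cite{Furstenberg}. Let $k\geq2$, let $[p_L,p_R]$ be a plateau, and put
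\[
X:=\vs_{p_R},\qquad b(q):=\max\{1.9,\ kd(q)-(k-2)\}.
\]

\begin{proposition}\label{prop:slice}
Let $q\in[p_L,p_R]$ be typical, and let $\Pi$ be spanned by $\one$ and a vector with pairwise distinct entries. Then the number of $v\in B_n(X)^k$ for which $P_\Pi\pi_q(v)$ lies in a given ball of radius $\la^n$ is at most $q^{b(q)n+o(n)}$, uniformly over such balls.
\end{proposition}

\begin{proof}
Every process with values in $X^k$ has $\gamma(\Pi)\leq b(q)$. Indeed, if $\gamma(\Pi)>1.9$, then Theorem \ref{thm:rigidity} applies. The only $W_\cP$ containing $\Pi$ is $\R^k$. So $\beta(\Pi)=k-2$, and $\gamma(\Pi)=e(c)-(k-2)\leq kd-(k-2)$.

Let $E_n$ be a largest set of tuples as in the statement. Extend each of its members to an element of $X^k$, and let $\nu_n$ be uniform on these extensions. For a probability measure $\nu$ on $X^k$, let $F_l(\nu):=\En(c|_l\mid[P_\Pi Z_l]_l)$, where $c$ has law $\nu$. This is continuous and concave in $\nu$. Under $\nu_n$, if $j+l\leq n$, the word $c|_j$ determines $P_\Pi\pi_q(c_{j+1}\dots c_{j+l})$ to within $O(\la^l)$. Hence $\En(c|_{j+l}\mid c|_j)\leq F_l(\si^j\nu_n)+O(1)$. Summing over $j$ gives
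\[
\frac{\log_q\#E_n}n\leq\frac1lF_l\Big(\frac1n\sum_{j<n}\si^j\nu_n\Big)+O\Big(\frac1l+\frac ln\Big).
\]
Pass to a subsequence along which the left side tends to its upper limit and the averaged measures converge to an invariant measure $\nu$. The upper limit is then at most $\liminf_lF_l(\nu)/l$. Under $\nu$, the mutual information of $c|_l$ and the ergodic component of $c$ is $o(l)$, because the entropy of $\nu$ is the mean entropy of its components. So $F_l(\nu)/l$ tends to the mean of $\gamma(\Pi)$ over these components, which is at most $b(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Each expansion of a point of $\U_q^k$ has a tail in $\us_q$. By Lemma \ref{lem:plateau}(iii), all but countably many $x\in\U_q^k$ therefore satisfy
\begin{equation}\label{eq:system}
x=\pi_q(w^1c^1)=\dots=\pi_q(w^kc^k)
\end{equation}
for some distinct words $w^1,\dots,w^k$ of a common length $n_0$ and some $c\in X^k$. Fix these words, a number $\eta>0$, and a compact set $K\subset[p_L,p_R]$ of typical bases. Let $\Sigma_q$ be the set of $c\in X^k$ for which the $k$ values in \eqref{eq:system} agree, and let $\Sigma:=\bigcup_{q\in K}\Sigma_q$. This set is compact. By Lemma \ref{lem:transversal}, each $c\in\Sigma$ determines its parameter $\la(c)=1/q(c)$, and
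\begin{equation}\label{eq:parameter}
|\la(c')-\la(c)|\leq C\la(c)^n\qquad\text{if }c,c'\in\Sigma\text{ and }c'|_n=c|_n.
\end{equation}

Fix $a\in\Sigma$, and put $q_0:=q(a)$ and $\la_0:=1/q_0$. Let $J\in\R^k$ be the vector of derivatives of the functions $\la\mapsto\pi_{1/\la}(w^ia^i)$ at $\la_0$. Its entries are pairwise distinct, by Lemma \ref{lem:transversal}. Let $\Pi$ be the span of $\one$ and $J$.

Suppose $c,c'\in\Sigma$ agree with $a$ in the first $n_1$ columns, and with each other in the first $n\geq n_1$ columns. Let $\la=1/q$ and $\la'$ be their parameters, and $x,x'$ the corresponding points. Subtracting the two systems \eqref{eq:system} and using the mean value theorem, we get
\[
\pi_q(\si^nc')-\pi_q(\si^nc)=\la^{-n-n_0}\big((x'-x)\one-(\la'-\la)J^*\big),
\]
where $J^*\to J$ uniformly as $n_1\to\f$. By \eqref{eq:parameter} the coefficient of $J^*$ is bounded. Hence $P_\Pi\pi_{q_0}(\si^nc')-P_\Pi\pi_{q_0}(\si^nc)\to0$ uniformly as $n_1\to\f$.

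Choose $L$ large, and then $n_1$ so large that this difference has norm at most $\la_0^L$. By Proposition \ref{prop:slice}, $c|_n$ then has at most $q_0^{(b(q_0)+\eta)L}$ extensions to a prefix of length $n+L$ of a member of $\Sigma$. So the members of $\Sigma$ that begin with $a|_{n_1}$ have $O(q_0^{(b(q_0)+\eta)n})$ prefixes of length $n$. By compactness,
\[
\#B_n(\Sigma)=O\Big(\max_{q_0\in K}q_0^{(b(q_0)+\eta)n}\Big).
\]
By \eqref{eq:parameter}, each prefix belongs to $B_n(\Sigma_q)$ only for a set of $q$ of measure $O((\min K)^{-n})$. The function $b$ is continuous. So if $K$ has small diameter, Markov's inequality and the Borel--Cantelli lemma give $\#B_n(\Sigma_q)=O(q^{(b(q)-1+3\eta)n})$ for almost every $q\in K$. For these $q$, the points $x$ in \eqref{eq:system} form a set of dimension at most $b(q)-1+3\eta$.

Countably many sets $K$ cover almost all of $(1.9,2)$, and there are countably many choices of the words. Letting $\eta\to0$ completes the proof.
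\end{proof}

\section{Intersecting translates of the univoque set}\label{sec:moves}

Put
\[
\ep:=2-q,\qquad N:=\lceil\log_2(1/\ep)\rceil,\qquad\rho:=1000\,\ep.
\]
In this section and the next we assume that $kN\ep$ is smaller than a suitable absolute constant, as it is under the hypothesis of Theorem \ref{thm:main}. In particular, $\ep$ is small and $(2\la)^j\leq1.01$ for $j\leq10N$. In this section $C$ denotes absolute constants.

The points with two possible first digits form the {\em switch region} $S:=[1/q,1/(q(q-1))]$, whose length lies between $\ep/2$ and $\ep$. Note that
\begin{equation}\label{eq:switch}
\text{if $x\in S$, then $qx$ and $qx-1$ are each within $2\ep$ of an endpoint of $I_q$.}
\end{equation}
It follows that every sequence without $N-2$ consecutive equal digits lies in $\us_q$. These sequences have entropy $\log2-O(2^{-N})$. So $1-d\leq C\ep$, and we may assume that
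\begin{equation}\label{eq:small}
k(1-d)<0.05.
\end{equation}

A {\em hole of level $j$} is an interval $f_v(S)$ with $v\in\{0,1\}^j$. An interval is {\em $n$-free} if it is contained in $I_q$ and meets no hole of level less than $n$. All expansions of all points of an $n$-free interval begin with one and the same word $v$ of length $n$. On such an interval we write $T^n:=f_v^{-1}$. A point of $I_q$ lies in $\U_q$ if and only if it lies in no hole.

Since $|\pi_q(v)-\pi_2(v)|\leq2\ep$ for every word $v$, any interval $J$ satisfies
\begin{equation}\label{eq:count}
\#\{v\in\{0,1\}^j:f_v(I_q)\cap J\neq\emptyset\}\leq2^j(|J|+2\ep)+4.
\end{equation}
Hence, if $|J|=2\rho$, $N\leq j\leq10N$, and $\psi\geq0$ vanishes outside $I_q$, then
\begin{equation}\label{eq:push}
\frac1{|J|}\int_J\sum_{v\in\{0,1\}^j}\psi(f_v^{-1}x)\,dx\leq1.1\int\psi.
\end{equation}

We follow $k$ short intervals simultaneously, keeping track of the holes that threaten them in the next $N$ steps. This device is modeled on an argument of Peres and Schlag \cite{PSch}. Let $\phi_s(x)$ be the sum of the lengths of the holes of level less than $N$ that meet $(x-s\rho,x+s\rho)$. For $y\in\R^k$ put $\Phi_s(y):=\sum_i\phi_s(y_i)$. From here on $\R^k$ carries the maximum norm.

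\begin{definition}
A {\em position} of order $k$ is a vector $y\in\R^k$ with $y_1\in\rho\Z$. It is a {\em state} if $B(y_i,\rho)\subset I_q$ for all $i$ and $\Phi_1(y)\leq\ep$.

For $s\geq1$, a number $\xi$ is {\em $(n,s)$-safe} for a position $y$ if $B(\xi,s\rho\la^n)\subset B(0,\rho)$, each $B(y_i+\xi,s\rho\la^n)$ is $n$-free, and the vector $y':=(T^n(y_i+\xi))_{i=1}^k$ satisfies $\Phi_s(y')\leq\ep$. If also $y_1'\in\rho\Z$, then $\xi$ is an {\em $(n,s)$-move} from $y$ to $y'$. The {\em words} of the move are the prefixes of length $n$ of the expansions of the points $y_i+\xi$.
\end{definition}

Every move leads to a state. The set of states is compact, as $\phi_1$ is lower semicontinuous.

\begin{lemma}\label{lem:moves}
\begin{enumerate}[(i)]
\item Distinct $(n,s)$-moves from $y$ are at least $\rho\la^n$ apart, and at most $2/\rho$ of them have the same words.
\item If $\xi$ is an $(n,1)$-move from $y$ to $y'$ and $\xi'$ is an $(n',s)$-move from $y'$, then $\xi+\la^n\xi'$ is an $(n+n',s)$-move from $y$. It arises from at most three pairs $(\xi,\xi')$.
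\item If $z_1=y_1$ and $|z-y|\leq\rho\la^n$, then every $(n,s+1)$-move from $y$ is an $(n,s)$-move from $z$ with the same words.
\item If $\xi$ is $(n,5)$-safe, there is an $(n,4)$-move within $\rho\la^n/2$ of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
These follow from the definitions, since $T^n$ is affine with slope $q^n$ on an $n$-free interval. For the last claim in (ii), note that $\xi$ lies within $\rho\la^n$ of $\xi+\la^n\xi'$, and use (i).
\end{proof}

\begin{lemma}\label{lem:safe}
If $y$ is a state and $N\leq n\leq10N$, then the $(n,5)$-safe numbers fill a proportion at least $0.99$ of $B(0,\rho)$.
\end{lemma}

\begin{proof}
First discard the $\xi$ within $6\rho\la^n$ of $\pm\rho$. Then a hole of level $j$ is relevant to the $i$th coordinate only if it meets $(y_i-\rho,y_i+\rho)$, and it excludes an interval of $\xi$ that is longer than the hole by $10\rho\la^n$.

The relevant holes of level less than $N$ have total length at most $\ep$, and by \eqref{eq:count} there are at most $CkN$ of them. For $N\leq j<n$ there are at most $Ck\rho2^j$ relevant holes of level $j$. So the measure excluded by holes is at most
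\[
\ep+CkN\rho\la^n+Ck\rho\sum_{j<n}2^j(\ep\la^j+\rho\la^n)\leq\ep+CkN\ep\rho.
\]
Finally, $\int\phi_5\leq\sum_{j<N}2^j\ep\la^j(10\rho+\ep)\leq CN\ep^2$. By \eqref{eq:push} and Markov's inequality, the condition $\Phi_5(y')\leq\ep$ excludes a further proportion of at most $CkN\ep$. The total proportion excluded is at most $1/2000+CkN\ep$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $y$ be a state and $L\geq N$.
\begin{enumerate}[(i)]
\item There are at least $q^{0.95L}$ different $(L,4)$-moves from $y$.
\item Let $L<n\leq2L$, $1\leq i\leq k$ and $a\in\{0,1\}$. There are two consecutive $(L,4)$-moves starting from $y$ such that the concatenation of their $i$th words has $n$th digit $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\leq n\leq2N$, Lemmas \ref{lem:safe} and \ref{lem:moves}(iv) give at least $q^n$ different $(n,4)$-moves from each state. Write $L$ as a sum of integers in $[N,2N]$. By Lemma \ref{lem:moves}(ii) there are at least $3^{-L/N}q^L\geq q^{0.95L}$ different $(L,4)$-moves. This proves (i).

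For (ii), choose times $0=t_0<t_1<\dots<t_b=2L$ that include $L$ and have gaps in $[N,2N]$. Let $t_u$ be the last of them not exceeding $n-1-N$, and let $t_{u'}$ be the first that is at least $n$. Then $t_{u'}-t_u\leq5N$ and $u'-u\leq5$. Make arbitrary moves with $s=4$ between consecutive times up to $t_u$, reaching a state $z$.

By \eqref{eq:push}, the proportion of $\xi\in B(0,\rho)$ for which some expansion of $z_i+\xi$ has the digit $1-a$ in place $n-t_u$ is at most $1.1/(q(q-1))<0.6$. By Lemma \ref{lem:safe}, one of the remaining $\xi$ is $(t_j-t_u,5)$-safe for all $u<j\leq u'$. Replace it by a nearby move $\xi_j$ of each of these lengths, as in Lemma \ref{lem:moves}(iv). Then
\[
B(\xi_{j+1},4\rho\la^{t_{j+1}-t_u})\subset B(\xi_j,\rho\la^{t_j-t_u}),
\]
so the $\xi_j$ are the successive compositions of moves with $s=4$ from each time to the next. They produce the digit $a$ in place $n$. Continue arbitrarily up to time $2L$.
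\end{proof}

Next we show that parts of any small cube can be moved onto a fixed one. Let
\[
x_*:=\pi_q((01)^\f),\qquad I_0:=[1/4,3/4],
\]
and let $\cR$ be the set of positions with $|y_i-x_*|\leq\rho$ for all $i$. Fix $m$ with $\rho/32\leq2^{-m}<\rho/16$.

\begin{lemma}\label{lem:steer}
\begin{enumerate}[(i)]
\item For each $x\in I_q$ there is $w\in\{0,1\}^m$ such that $f_w(I_0)$ is $m$-free and contained in $B(x,\rho/4)$.
\item If $x$ is within $O(\ep)$ of $x_*$, of $qx_*$, or of an endpoint of $I_q$, then $\phi_5(x)=O(\ep^2)$. In particular, $\Phi_5\leq\ep$ on $\cR$, and $\cR$ consists of states.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $w$ be a prefix of an expansion of $x$. Then $f_w(I_q)$ contains $x$ and has length less than $\rho/4$. For every suffix $u$ of $w$, the interval $f_u(I_0)$ has distance at least $\la^m/4>2\ep$ from the endpoints of $I_q$. So $f_w(I_0)$ is $m$-free, by \eqref{eq:switch}.

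The four points in (ii) have periodic expansions, and the values of all their shifts have distance at least $0.1$ from $S$. So a hole within $O(\ep)$ of one of them has level at least $N-O(1)$. By \eqref{eq:count} there are $O(1)$ such holes of level less than $N$, and each has length $O(\ep^2)$.
\end{proof}

Call a set of states {\em invariant} if all $(n,2)$-moves from its members lead to members. If $\cP$ has $r$ classes, the positions in $W_\cP$ form a discrete union of affine spaces of dimension $r-1$. Let $\cL_\cP$ be Lebesgue measure on this union, or counting measure if $r=1$. We write $\cL$ when $W_\cP=\R^k$.

\begin{proposition}\label{prop:zero-one}
If $Y$ is an invariant Borel set of states and $\cL_\cP(Y)>0$, then $\cL_\cP(\cR\setminus Y)=0$.
\end{proposition}

\begin{proof}
All positions and cubes in this proof are taken in $W_\cP$, and each cube has a fixed first coordinate. Let $y\in Y$ be a density point of $Y$, and take an $(n,3)$-move from $y$ to some $y'$. By Lemma \ref{lem:moves}(iii), the same move carries the part of $Y$ within $\rho\la^n$ of $y$ affinely into $Y$. So the cube $D$ of radius $\rho$ about $y'$ satisfies $\cL_\cP(D\setminus Y)\to0$ as $n\to\f$.

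Apply Lemma \ref{lem:steer}(i) to each $y_i'$ to get words $w^i$, with $w^i=w^j$ if $i\sim j$. For $z'\in\cR$ put
\[
\xi:=f_{w^1}(z_1')-y_1',\qquad z_i:=f_{w^i}(z_i')-\xi.
\]
Then $z\in D$, and $\xi$ is an $(m,2)$-move from $z$ to $z'$. So $z'\notin Y$ implies $z\notin Y$. There are at most three values of $z_1'$, and for each of them the map $z'\mapsto z$ is a similarity of ratio $\la^m$. Hence $\cL_\cP(\cR\setminus Y)\leq3q^{m(r-1)}\cL_\cP(D\setminus Y)$. Now let $n\to\f$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We keep the assumptions of Section \ref{sec:moves}, and let $q$ be typical. Constants may now depend on $q$ and $k$. The entropy $H(q)$ enters through the transitivity in Lemma \ref{lem:plateau}.

\begin{lemma}\label{lem:loops}
For each $\eta>0$ there are $\ell\in\N$ and a set $\Lambda\subset\{0,1\}^\ell$ with $\#\Lambda\geq q^{(d-\eta)\ell}$ such that, for every $v\in\Lambda$, the interval $f_v(I_0)$ is $\ell$-free and contained in $B(x_*,\rho/4)$.
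\end{lemma}

\begin{proof}
The compact set $\pi_q(\vs_{p_L})\subset\U_q$ has distance $\delta>0$ from $S$. Fix $p$ with $2\la^{2p}<\min\{\delta,\rho/4\}$. Since $\vs_{p_L}$ is transitive and of finite type, for each $w\in B_n(\vs_{p_L})$ there are words $w',w''$ of bounded length such that $v:=(01)^pw'ww''(01)^p$ satisfies $v(01)^\f\in\vs_{p_L}$. Then $f_v(I_0)\subset f_{(01)^p}(I_q)\subset B(x_*,\rho/4)$.

We check that $f_u(I_0)$ misses $S$ for every nonempty suffix $u$ of $v$. If $|u|>2p$, this interval is shorter than $\delta$ and contains $\pi_q(u(01)^\f)\in\pi_q(\vs_{p_L})$. If $|u|\leq2p$, then $u$ alternates, so $f_{\si u}(I_0)$ stays at distance at least $1/8$ from the endpoints of $I_q$, and \eqref{eq:switch} applies. Thus $f_v(I_0)$ is $|v|$-free. A fixed proportion of the words $w$ share the same $w'$ and $w''$. Since $h(\vs_{p_L})=d\log q$, it remains to take $n$ large.
\end{proof}

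Let $M_L(y)$ be the number of $(L,4)$-moves from a position $y$.

\begin{proposition}\label{prop:almost-all}
Let $\cP$ be a partition with $r$ classes. Then $\cL_\cP$-almost every state $y$ satisfies
\[
\liminf_{L\to\f}\frac{\log_qM_L(y)}L\geq1-r(1-d).
\]
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. The states for which the lower limit is less than $1-r(1-d+\eta)$ form an invariant set, by Lemma \ref{lem:moves}(ii). By Proposition \ref{prop:zero-one}, it suffices to find a subset of $\cR$ of positive $\cL_\cP$-measure outside this set.

Take $\Lambda$ and $\ell$ from Lemma \ref{lem:loops}. Let $\mu$ be the law of $\pi_q(v_1v_2\dots)$, where the blocks $v_j$ are independent and uniform in $\Lambda$. It is supported in $\U_q\cap B(x_*,\rho/4)$. Let $x_1,\dots,x_r$ be independent with law $\mu$, and let $\theta$ be the law of $(x_i-x_1)_{i=2}^r$.

We claim that $\theta$ is absolutely continuous on $\R^{r-1}$; the argument is that of Shmerkin \cite{Shmerkin}. Let $r\geq2$ and fix a large $p$. Write $\theta=\theta'*\theta''$, where $\theta'$ is the contribution of the blocks $v_j$ with $p\mid j$, and $\theta''$ that of the other blocks. By (F) and the independence of the $x_i$, we have $|\widehat{\theta'}(\zeta)|=O(|\zeta|^{-\tau})$ for some $\tau\in(0,1)$. Up to translation, $\theta''$ is obtained by giving every $p$th block a fixed value. By \eqref{eq:small} and Corollary \ref{cor:product}, applied to $r$ sequences made of blocks of length $p\ell$, it has entropy dimension $r-1$. It is self-similar, hence exact dimensional \cite{FH}. So $\theta''$ is a countable sum of measures $\nu$ with finite $(r-1-\tau)$-energy, that is, with $\int|\hat\nu(\zeta)|^2|\zeta|^{-\tau}d\zeta<\f$. Each $\nu*\theta'$ has a density in $L^2$, and the claim follows.

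By Lebesgue's differentiation theorem, there is a set of $u=(u_2,\dots,u_r)$ of positive measure for which $\liminf_{\delta\to0}\delta^{1-r}\theta(B(u,\delta))>0$. This is trivial if $r=1$. Put $u_1:=0$, and let $y_1$ be a point of $\rho\Z$ nearest to $x_*$. Number the classes of $\cP$ so that the first contains $1$, and let $y$ have the value $y_1+u_i$ on the $i$th class. Then $y\in\cR\cap W_\cP$.

Each tuple in $(\Lambda^n)^r$ has probability $(\#\Lambda)^{-rn}$. So at least a constant times $\la^{n\ell(r-1)}(\#\Lambda)^{rn}$ of these tuples are the initial blocks of points $x_1,\dots,x_r$ with $|x_i-x_1-u_i|\leq\rho\la^{n\ell}$ for all $i$. For such a tuple, choose $\xi$ within $\rho\la^{n\ell}/2$ of $x_1-y_1$ so that $T^{n\ell}(y_1+\xi)\in\rho\Z$. We have $|x_1-y_1|\leq3\rho/4$, and the images of all the points $y_i+\xi$ lie within $2\rho$ of $x_*$, well inside $I_0$. By Lemmas \ref{lem:loops} and \ref{lem:steer}(ii), $\xi$ is an $(n\ell,4)$-move whose words are given by the tuple. This proves the required bound for $L=n\ell$. For other $L$, append a move of length between $N$ and $N+\ell$.
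\end{proof}

The translations that arise from actual expansions form a countable set, so we must pass from almost every state to every state. We do this by choosing moves at random, and using Theorem \ref{thm:rigidity} to show that the resulting states are too well spread to remain in a small set. For a state $y$ put
\[
F(y):=B(0,\rho)\cap\bigcap_{i=1}^k(\U_q-y_i).
\]

\begin{proposition}\label{prop:all}
Let $Y$ be a compact invariant set of states of order $k$, and let $y\in Y$. Then $\dim_HF(y)\geq1-k(1-d)$. If $\cL(Y)=0$, then $\dim_HF(y)\geq1-(k-1)(1-d)$.
\end{proposition}

\begin{proof}
Put $k':=k-1$ if $\cL(Y)=0$ and $k':=k$ otherwise, and let $D:=1-k'(1-d)$. Fix a small $\eta>0$. Let $L$ be large and $Q:=\lceil q^L\rceil$. Terms $O(1)$ below do not depend on $L$.

We define a Markov chain on $Y$. Given $y$, choose $\vartheta$ uniformly in $[0,1)$ and round $y$ to the position $\hat y$ with
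\[
\hat y_i:=\frac\rho Q\Big\lfloor\frac Q\rho\,y_i+\vartheta\Big\rfloor.
\]
Then $\hat y_1=y_1$ and $|\hat y-y|\leq\rho/Q$, and equal coordinates remain equal. Let $\cM(\hat y)$ be the set of $(L,3)$-moves from $\hat y$. By Lemma \ref{lem:moves}(iii), it contains every $(L,4)$-move from $y$ and consists of $(L,2)$-moves from $y$. Choose one of its members uniformly and apply it to $y$. The law of $\hat y$ depends continuously on $y$, and hence so does the law of the next state.

Consider any ergodic stationary version $y^{(0)},y^{(1)},\dots$ of this chain. Write $\hat y$ for the rounding of $y^{(0)}$, and put $A:=\E\log_q\#\cM(\hat y)$. By Lemma \ref{lem:many}(i), $A\geq0.95L$. We will show that
\begin{equation}\label{eq:goal}
A\geq(D-2\eta)L
\end{equation}
for large $L$, uniformly over the stationary versions.

Concatenating the words of the successive moves gives a process $c$ with values in $\us_q^k$. It satisfies $\pi_q(c)\in y^{(0)}+\Delta$, so $P_\Delta Z$ is a function of $y^{(0)}$. By Lemma \ref{lem:moves}(i), the words of each move have conditional entropy at least $A-O(1)$ given all that precedes the choice of the move. Hence $L\gamma(\Delta)\geq A-O(1)$. On the other hand, $c|_L$ is determined by $\hat y$ and the first move, so $Le(c)\leq\En(\hat y)+A$. Therefore, for large $L$,
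\begin{equation}\label{eq:spread}
\gamma(\Delta)>0.9\qquad\text{and}\qquad\En(\hat y)\geq L\beta(\Delta)-O(1).
\end{equation}
Apply Theorem \ref{thm:rigidity} with $\Pi=\Delta$. It gives a partition $\cP$ with $r$ classes, and $\beta(\Delta)\geq r-1$.

We claim that $y^{(0)}\in W_\cP$ almost surely. Let $i\sim j$ and $g:=c^i-c^j$. By the Markov property, stationarity and Theorem \ref{thm:rigidity}(ii),
\[
n\En(g|_{2L}\mid y^{(0)})\leq\En(g|_{2nL}\mid y^{(0)})=o(n).
\]
So $g|_{2L}$ is almost surely a function of $y^{(0)}$. Let $L<n\leq2L$. If $g_n\neq0$, then $g_n$ determines $c^i_n$. But by Lemma \ref{lem:many}(ii), $c_n^i$ takes both values with positive probability from every initial state. Hence $g_n=0$ almost surely. By stationarity $c^i=c^j$, and the claim follows.

Thus $\hat y$ lies in the set $\Gamma$ of positions in $W_\cP\cap(\rho/Q)\Z^k$ within $\rho/Q$ of $Y\cap W_\cP$. We have $\#\Gamma=O(Q^{r-1})$. Call $z\in\Gamma$ {\em poor} if $\#\cM(z)<q^{(D-\eta)L}$. The number of poor points is $o(Q^{r-1})$ as $L\to\f$, for the following reasons.
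\begin{itemize}
\item If $r>k'$, then $r=k$ and $Y$ is a compact null set. So even $\#\Gamma=o(Q^{r-1})$.
\item If $r\leq k'$ and $z$ is poor, then $M_L(z')<q^{(D-\eta)L}$ for every position $z'$ within $\rho/Q$ of $z$, by Lemma \ref{lem:moves}(iii). The $\cL_\cP$-measure of the set of such $z'$ in $Y$ tends to $0$ by Proposition \ref{prop:almost-all}. The others lie outside the compact set $Y\cap W_\cP$ but within $2\rho/Q$ of it, so their measure also tends to $0$.
\end{itemize}
There are finitely many partitions. So the number of poor points is at most $\delta_LQ^{r-1}$, where $\delta_L\in(0,1)$ tends to $0$ and does not depend on the stationary version. If $p$ is the probability that $\hat y$ is poor, then \eqref{eq:spread} gives
\[
(r-1)L-O(1)\leq\En(\hat y)\leq(r-1)L-p\log_q(1/\delta_L)+O(1).
\]
Hence $p\to0$ uniformly, and \eqref{eq:goal} follows.

Now fix a large $L$, and start the chain at an arbitrary point of $Y$. The function $y\mapsto\E\log_q\#\cM(\hat y)$ is continuous. Weak limits of time averages of the laws of the chain are stationary, even if the starting point varies. So by \eqref{eq:goal} there is $n$ such that, from every starting point, the expected sum of $\log_q\#\cM$ over the first $n$ steps is at least $(D-3\eta)nL$. This sum is a lower bound for the entropy of the first $n$ moves. By Lemma \ref{lem:moves}(ii), each $y\in Y$ therefore has at least $3^{-n}q^{(D-3\eta)nL}$ different $(nL,2)$-moves $\xi$. They all lead to $Y$, and for a third of them the intervals $B(\xi,\rho\la^{nL})$ are disjoint.

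Iterating gives a Cantor set in $F(y)$. By the mass distribution principle its dimension is at least $D-3\eta-O(1/L)$. Let $L\to\f$ and then $\eta\to0$.
\end{proof}

It remains to produce numbers whose expansions branch into exactly $k$ strands. The difficulty is that two strands might stay so close together that they always branch simultaneously. The second half of Proposition \ref{prop:all} shows that this would make $\U_q^k$ larger than Theorem \ref{thm:upper} allows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q$ be a typical base for which the conclusion of Theorem \ref{thm:upper} holds. The case $k=1$ is trivial, and by \eqref{eq:small} only the lower bound remains to be proved.

Call a state $y$ of order $k$ {\em realized} if there are $n\geq0$, distinct words $w^1,\dots,w^k$ of length $n$ and a point $x_0$ such that $f_{w^i}(y_i)=x_0$ for all $i$, and every expansion of every point of $B(x_0,\rho\la^n)$ begins with one of the $w^i$. In that case
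\begin{equation}\label{eq:realized}
x_0+\la^nF(y)\subset\U_q^k.
\end{equation}
Every move from a realized state leads to a realized state. By Lemma \ref{lem:moves}(iii), the closure $Y_k$ of the set of realized states of order $k$ is therefore invariant. In view of Proposition \ref{prop:all} and \eqref{eq:realized}, it suffices to prove that $Y_k\neq\emptyset$.

We show by induction that $Y_k\supset\cR$ for all $k$ in the permitted range. Every state of order $1$ is realized, with $n=0$. Suppose that $Y_k\supset\cR$ and that $k+1$ is in the range. Fix an absolute constant $t\in\N$ with $\rho\la^t<\ep/20$. By \eqref{eq:switch}, since $\ep$ is small, the prefixes of length $t$ of the expansions of any point of $S$ are exactly $01^{t-1}$ and $10^{t-1}$. Choose $z$ with $B(z,\rho\la^t)\subset S$ and
\[
z':=f_{01^{t-1}}^{-1}(z)\in\rho\Z,\qquad\text{and put}\quad z'':=f_{10^{t-1}}^{-1}(z).
\]
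Both $z'$ and $z''$ are within $O(\ep)$ of an endpoint of $I_q$, with an absolute implied constant.

Take $y_1\in\rho\Z\cap B(x_*,\rho)$, and let $w$ be the word given by Lemma \ref{lem:steer}(i) for $y_1$. Put $\xi:=f_w(z)-y_1$ and $n:=m+t$. Then $|\xi|\leq\rho/4$. Since $S\subset I_0$, the expansions of each point of $B(y_1+\xi,\rho\la^n)$ have exactly the two prefixes $w01^{t-1}$ and $w10^{t-1}$. As $Y_k\supset\cR$, there is a realized state $y$ with first coordinate $y_1$ and $|y_i+\xi-x_*|\leq\rho\la^n$ for $i\geq2$. For these $i$, the interval $B(y_i+\xi,\rho\la^n)$ is $n$-free, and $T^n(y_i+\xi)$ is within $\rho$ of $x_*$ or of $qx_*$. By Lemma \ref{lem:steer}(ii),
\[
\big(z',\,z'',\,T^n(y_2+\xi),\dots,T^n(y_k+\xi)\big)
\]
is a state of order $k+1$, and by construction it is realized.

If $\cL(Y_{k+1})=0$, then Proposition \ref{prop:all} and \eqref{eq:realized} give $\dim_H\U_q^{k+1}\geq1-k(1-d)$. Since $d<1$ and \eqref{eq:small} holds, this contradicts Theorem \ref{thm:upper}. So $Y_{k+1}$ has positive measure. It is closed, so Proposition \ref{prop:zero-one} gives $Y_{k+1}\supset\cR$. This completes the induction and the proof.
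\end{proof}

\begin{remark}
The constant $c$ comes only from the elementary estimates in Section \ref{sec:moves} and in the last proof. It is effective, though we have not computed it. We do not know whether \eqref{eq:main} persists, for almost every $q$ near $2$, throughout the range $k<1/(1-\dim_H\U_q)$, nor what the dimension is for bases farther from $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABK} R.~Alcaraz Barrera, S.~Baker and D.~Kong, Entropy, topological transitivity, and dimensional properties of unique $q$-expansions, {\em Trans. Amer. Math. Soc.} {\bf 371} (2019), 3209--3258.

\bibitem{Allaart} P.~C.~Allaart, An algebraic approach to entropy plateaus in non-integer base expansions, {\em Discrete Contin. Dyn. Syst.} {\bf 39} (2019), 6507--6522.

\bibitem{AK} P.~C.~Allaart and D.~Kong, On the continuity of the Hausdorff dimension of the univoque set, {\em Adv. Math.} {\bf 354} (2019), 106729.

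\bibitem{BB} S.~Baker and G.~Bender, On finitely many base $q$ expansions, arXiv:2501.09582.

\bibitem{BS} S.~Baker and N.~Sidorov, Expansions in non-integer bases: lower order revisited, {\em Integers} {\bf 14} (2014), A57.

\bibitem{BZ} S.~Baker and Y.~Zou, Metric results for numbers with multiple $q$-expansions, arXiv:2105.11608.

\bibitem{EHJ} P.~Erd\H{o}s, M.~Horv\'ath and I.~Jo\'o, On the uniqueness of the expansions $1=\sum q^{-n_i}$, {\em Acta Math. Hungar.} {\bf 58} (1991), 333--342.

\bibitem{EJ} P.~Erd\H{o}s and I.~Jo\'o, On the number of expansions $1=\sum q^{-n_i}$, {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 35} (1992), 129--132.

\bibitem{FH} D.-J.~Feng and H.~Hu, Dimension theory of iterated function systems, {\em Comm. Pure Appl. Math.} {\bf 62} (2009), 1435--1500.

\bibitem{Furstenberg} H.~Furstenberg, Intersections of Cantor sets and transversality of semigroups, in {\em Problems in Analysis}, Princeton Univ. Press, 1970, 41--59.

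\bibitem{GS} P.~Glendinning and N.~Sidorov, Unique representations of real numbers in non-integer bases, {\em Math. Res. Lett.} {\bf 8} (2001), 535--543.

\bibitem{Hawkes} J.~Hawkes, Some algebraic properties of small sets, {\em Quart. J. Math. Oxford} {\bf 26} (1975), 195--201.

\bibitem{Hochman} M.~Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$, arXiv:1503.09043.

\bibitem{JR} T.~Jordan and A.~Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, {\em Proc. Lond. Math. Soc.} {\bf 122} (2021), 191--206.

\bibitem{KP} R.~Kenyon and Y.~Peres, Intersecting random translates of invariant Cantor sets, {\em Invent. Math.} {\bf 104} (1991), 601--629.

\bibitem{KK} V.~Komornik and D.~Kong, Bases in which some numbers have exactly two expansions, arXiv:1705.00473.

\bibitem{KKL} V.~Komornik, D.~Kong and W.~Li, Hausdorff dimension of univoque sets and Devil's staircase, {\em Adv. Math.} {\bf 305} (2017), 165--196.

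\bibitem{PSch} Y.~Peres and W.~Schlag, Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation, {\em Bull. Lond. Math. Soc.} {\bf 42} (2010), 295--300.

\bibitem{PSol} Y.~Peres and B.~Solomyak, Absolute continuity of Bernoulli convolutions, a simple proof, {\em Math. Res. Lett.} {\bf 3} (1996), 231--239.

\bibitem{Renyi} A.~R\'enyi, Representations for real numbers and their ergodic properties, {\em Acta Math. Acad. Sci. Hungar.} {\bf 8} (1957), 477--493.

\bibitem{Shmerkin} P.~Shmerkin, On the exceptional set for absolute continuity of Bernoulli convolutions, {\em Geom. Funct. Anal.} {\bf 24} (2014), 946--958.

\bibitem{Sidorov03} N.~Sidorov, Almost every number has a continuum of $\beta$-expansions, {\em Amer. Math. Monthly} {\bf 110} (2003), 838--842.

\bibitem{Sidorov09} N.~Sidorov, Expansions in non-integer bases: lower, middle and top orders, {\em J. Number Theory} {\bf 129} (2009), 741--754.

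\bibitem{ZLK} Y.~Zou, J.~Lu and V.~Komornik, Hausdorff dimension of multiple expansions, {\em J. Number Theory} {\bf 233} (2022), 198--227.

\end{thebibliography}

\end{document}
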